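\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\val}{\mathrm{val}}
\newcommand{\aval}{\mathrm{aval}}
\newcommand{\Stack}{\mathrm{Stack}}
\newcommand{\Pick}{\mathrm{Pick}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Adaptive Chain Partitioning Needs Almost $w^2$ Chains]{Adaptive On-line Chain Partitioning Needs Almost Quadratically Many Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An on-line chain partitioning algorithm is \emph{adaptive} if it may put a new
element into several chains and later withdraw it from all but one of them.
We prove that every adaptive algorithm needs $\Omega(w^2/\log^2 w)$ chains on
posets of width $w$, even if it is randomized and the posets have dimension at
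most $2$. The best lower bound published previously is linear in $w$.
Thus the relaxation introduced by Felsner
(\emph{Theoret.\ Comput.\ Sci., 175(2):283--292, 1997}) cannot bring the number
of chains for general posets down to $O(w^{2-\eps})$ for any $\eps>0$.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a poset is a \emph{chain} if every two of its elements are
comparable, and an \emph{antichain} if no two are. The maximum cardinality of an
antichain is called the \emph{width}. Dilworth~\cite{D} proved that $w$ chains
are enough to cover a poset of width $w$. An \emph{on-line} algorithm has to
build a cover without seeing the whole poset. It receives the elements one at a
time, each with its relations to the earlier elements, and must place each of
them in a chain once and for all. We write $\val(w)$ for the number of chains
that the best such algorithm needs on posets of width at most $w$.

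Kierstead~\cite{K81} showed that $\val(w)$ is finite, with an exponential bound.
The best published upper bound is $w^{O(\log\log w)}$, due to Bosek and
Krawczyk~\cite{BK}. In the other direction, an argument of Szemer\'edi
(see~\cite{K86,survey}) gives $\val(w)\ge\binom{w+1}{2}$, and Bosek, Felsner,
Kloch, Krawczyk, Matecki, and Micek~\cite{survey} improved this by a factor of
$2-o(1)$. A poset is presented \emph{up-growing} if each element is maximal when
it arrives. For such presentations, Felsner~\cite{F} proved that
$\binom{w+1}{2}$ chains are necessary and sufficient.

These quadratic lower bounds depend on the algorithm having to commit itself:
the adversary looks at the one chain that received the last element and chooses
its next move accordingly. Motivated by on-line dimension, Felsner~\cite{F}
proposed a model in which commitment can be postponed. An \emph{adaptive}
algorithm maintains chains $C_1,\dots,C_s$, which need not be disjoint. When an
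element $x$ arrives, the algorithm may delete any old elements from any of the
chains, and then it adds $x$ to one or more chains. An element is never added to
a chain after the step in which it arrives, and every element must remain in at
least one chain. Let $\aval(w)$ be the least $s$ for which this is possible on all
posets of width at most $w$. Clearly $w\le\aval(w)\le\val(w)$.

There is evidence that adaptivity is a real advantage. Felsner suggested that it
saves chains on up-growing posets. Bosek and Micek~\cite{BM} supported this with
a class of up-growing posets on which ordinary algorithms need $\binom{w+1}{2}$
chains, while an adaptive one needs only $O(w\sqrt{w})$. Kozik and
Matecki~\cite{KM} showed that the same relaxation improves the deterministic
competitive ratio of on-line bipartite matching. Nevertheless, the value of the
adaptive game has remained open, both with and without the up-growing
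restriction; see the survey~\cite{survey}. The best published lower bound that we
know of, in either setting, is $(2-o(1))w$ (see~\cite{survey}). This leaves open
whether $O(w\sqrt w)$ chains, or even $O(w)$ chains, always suffice.

We answer this question in the negative by proving that
$\aval(w)=\Omega(w^2/\log^2 w)$. Up to a polylogarithmic factor, Szemer\'edi's
bound therefore survives in the adaptive model. Our posets have dimension at
most $2$, and they are drawn from a fixed distribution, so the bound also applies
to randomized algorithms. The result does not determine the order of $\aval(w)$,
and it does not apply to the up-growing case, since our presentations are not
up-growing.

We borrow one device from Szemer\'edi's proof. After building a chain, he
continues the game in a region that is incomparable to this chain but lies below
all the other elements just presented. We apply this device recursively, as a way
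to hide one chain among many at only an additive cost in width. Fixing a random
input in advance is the standard method of Yao~\cite{Y}, and algorithms that
maintain several solutions at once were studied for on-line independent sets by
Halld\'orsson, Iwama, Miyazaki, and Taketomi~\cite{HIMT}.

Section~\ref{sec:spines} introduces the operations from which our posets are
built and bounds what a single adaptive chain can gain from each of them.
Section~\ref{sec:construction} iterates these operations and derives the lower
bound.

\section{Spines and Collectors}\label{sec:spines}

All posets below are finite and come with an order in which their elements are
presented. A \emph{down-set} is a set that contains every element lying below one
of its members. A \emph{spined poset} is a pair $(Q,Z)$, where $Q$ is a poset and
$Z$ is a non-empty chain that is also a down-set of $Q$. We call $Z$ the
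\emph{spine}. An algorithm is shown only $Q$; it is not told which chain is the
spine.

A \emph{collector} is a deterministic on-line rule that maintains one chain,
initially empty. When an element arrives, the collector may delete elements from
its chain and may add the new element, provided that the result is a chain. Its
\emph{final chain} is the chain that it holds after the last element has been
presented. Each of the $s$ chains of a deterministic adaptive algorithm is
maintained by a collector.

Our plan is to construct a random poset of width at most $w$ that contains
$\Omega(w)$ pairwise incomparable spines, each with $\Omega(w)$ elements. We will
show that the final chain of any collector contains only $O(\log^2 w)$ spine
elements in expectation. Since the chains of an adaptive algorithm must cover all
the spine elements, the lower bound follows. A long spine is made by putting two
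shorter ones on top of each other. Before doing so, we hide each of the two among
many decoys, so that a collector seldom profits from both.

We use two operations. The \emph{stack} of $(Q,Z)$ and $(Q',Z')$ is obtained from
the disjoint union of $Q$ and $Q'$ by putting every element of $Z$ below every
element of $Q'$. We present $Q$ first and $Q'$ second, and we take $Z\cup Z'$ as
the spine. The \emph{nest} of $(Q_1,Z_1),\dots,(Q_m,Z_m)$ is obtained from the
disjoint union of $Q_1,\dots,Q_m$ by putting every element of $Q_j$ below every
element of $Q_i\setminus Z_i$, whenever $i<j$. We present the blocks in the order
$Q_1,\dots,Q_m$. No relations are added beyond those stated.

Our first lemma shows that nesting is cheap: each further block adds at most one
to the width.

\begin{lemma}\label{lem:width}
Consider spined posets of width at most $W$.
\begin{enumerate}
\item The stack of two of them is a spined poset of width at most $2W$.
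\item The nest of $(Q_1,Z_1),\dots,(Q_m,Z_m)$ is a poset of width at most
$W+m-1$. In this poset each $Z_i$ is a down-set, and the elements of $Z_i$ are
incomparable to the elements of $Z_j$ for $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a stack, every added relation goes from $Z$ up to $Q'$. Since $Z$ is a down-set
of $Q$, the resulting relation is transitive. The set $Z\cup Z'$ is a chain and a
down-set, and an antichain has at most $W$ elements in each of $Q$ and $Q'$. This
proves (1).

In a nest, put $R_i=Q_i\setminus Z_i$. Every added relation goes from a block up
to a block of smaller index, so the relation has no cycles. Suppose that $x<y$
and $y<z$, where the three elements are not all in one block, and let $z\in Q_i$.
Then $x\in Q_j$ for some $j>i$. If $y\notin Q_i$, then $y<z$ is an added relation
and so $z\in R_i$. If $y\in Q_i$, then $x<y$ is an added relation and so
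$y\in R_i$; as $Z_i$ is a down-set of $Q_i$, again $z\in R_i$. In both cases
$x<z$, so the nest is a poset. The upper element of an added relation never
belongs to a spine, which gives the two assertions about the spines.

Finally, let $A$ be an antichain of the nest. If $A$ meets no $R_i$, then it is
covered by $m$ chains and $|A|\le m$. Otherwise, let $i$ be least such that $A$
meets $R_i$. Then $A$ has no element in $Q_j$ for $j>i$, at most $W$ elements in
$Q_i$, and at most one element in $Q_j$ for each $j<i$. Hence $|A|\le W+m-1$.
\end{proof}

A pair of linear orders \emph{realizes} a poset if the poset is their
intersection, and a poset has \emph{dimension at most $2$} if some pair realizes
it. We call $(Q,Z)$ \emph{flat} if $Q$ is realized by a pair of linear orders,
one of which has $Z$ as an initial segment. Both operations preserve this
property.

\begin{lemma}\label{lem:flat}
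The stack of two flat spined posets is flat. If $N$ is the nest of flat spined
posets $(Q_1,Z_1),\dots,(Q_m,Z_m)$, then $(N,Z_i)$ is flat for every $i$.
\end{lemma}

\begin{proof}
We write linear orders as lists, from bottom to top. For the stack, let
$(ZR,\,B)$ realize $Q$, where $R$ lists $Q\setminus Z$. Let $(A',B')$ realize
$Q'$, with $Z'$ initial in $A'$. Then $(ZA'R,\,BB')$ realizes the stack, and
$Z\cup Z'$ is initial in the first of these orders.

For the nest we use induction on $m$, the case $m=1$ being trivial. Let
$(Z_1R,\,B)$ realize $Q_1$, and let $N'$ be the nest of the other $m-1$ blocks. By
induction, $N'$ is realized by a pair $(A',B')$, and if $i\ge2$, then we may take
$Z_i$ to be initial in $A'$. Consider the pair $(Z_1B'R,\,A'B)$. It realizes both
$Q_1$ and $N'$, puts $N'$ below $Q_1\setminus Z_1$ in both orders, and puts $N'$
on opposite sides of $Z_1$ in the two orders. Hence it realizes $N$. The spine
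$Z_1$ is initial in the first order, and if $i\ge 2$, then $Z_i$ is initial in
the second.
\end{proof}

We now add randomness. Let $\D$ be a finitely supported probability distribution
on spined posets. We write $\Stack(\D)$ for the distribution of the stack of two
independent samples from $\D$. To sample from $\Pick_m(\D)$, form the nest of $m$
independent samples from $\D$, choose $I$ uniformly from $\{1,\dots,m\}$
independently of these samples, and take $Z_I$ as the spine. This is a spined
poset by Lemma~\ref{lem:width}.

For $\lambda,a>0$, we say that $\D$ is \emph{$(\lambda,a)$-elusive} if
\[
  \E\bigl[e^{\lambda|C\cap Z|}\bigr]\le 1+a
\]
for every collector, where $(Q,Z)$ is drawn from $\D$ and $C$ is the final chain
of the collector on $Q$.

The next two proofs use the following observation. Let $(Q,Z)$ be one of the
blocks of a stack or a nest of independent samples from $\D$, and condition on all
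earlier blocks, \emph{including their spines}. The block $(Q,Z)$ still has
distribution $\D$. Moreover, each earlier element is related in the same way to
all elements of $Q$, and the conditioning determines how. So while $Q$ is being
presented, the only new information that a collector receives is the order on
$Q$. Intersecting its chain with $Q$ therefore defines a collector for $\D$. We
call the final chain of this induced collector the \emph{catch} in $Q$. Since old
elements cannot be added to a chain, the final chain of the original collector
meets $Q$ in a subset of the catch.

\begin{lemma}\label{lem:stack}
If $\D$ is $(\lambda,a)$-elusive, then $\Stack(\D)$ is
$(\lambda,2a+a^2)$-elusive.
\end{lemma}

\begin{proof}
Fix a collector, let $C$ be its final chain on the stack of $(Q,Z)$ and
$(Q',Z')$, and let $K$ and $K'$ be its catches in $Q$ and $Q'$. We have
$|C\cap(Z\cup Z')|\le|K\cap Z|+|K'\cap Z'|$. The number $|K\cap Z|$ is determined
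by $(Q,Z)$, and so
\[
 \E\bigl[e^{\lambda|C\cap(Z\cup Z')|}\bigr]
 \le\E\Bigl[e^{\lambda|K\cap Z|}\;
      \E\bigl[e^{\lambda|K'\cap Z'|}\bigm|(Q,Z)\bigr]\Bigr]
 \le(1+a)^2. \qedhere
\]
\end{proof}

In a nest, a collector may try each block in turn, but it can keep elements of
only one spine.

\begin{lemma}\label{lem:nest}
Let $\D$ be $(\lambda,a)$-elusive, and let $C$ be the final chain of a collector
on the nest of $m$ independent samples $(Q_1,Z_1),\dots,(Q_m,Z_m)$ from $\D$. If
$M=|C\cap(Z_1\cup\dots\cup Z_m)|$, then $\E[e^{\lambda M}-1]\le ma$.
\end{lemma}

\begin{proof}
Let $K_j$ be the catch in $Q_j$. By Lemma~\ref{lem:width}, the chain $C$ meets at
most one of the spines. Hence
\[
 e^{\lambda M}-1=\sum_{j=1}^m\bigl(e^{\lambda|C\cap Z_j|}-1\bigr)
 \le\sum_{j=1}^m\bigl(e^{\lambda|K_j\cap Z_j|}-1\bigr).
\]
Conditioned on the earlier blocks, the $j$th term on the right has expectation at
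most $a$.
\end{proof}

Stacking roughly doubles the parameter $a$. The last lemma of this section allows
us to undo the doubling. When $ma$ is large, it does so at the price of a very
small decrease in $\lambda$.

\begin{lemma}\label{lem:pick}
If $\D$ is $(\lambda,a)$-elusive and $0<p\le1$, then $\Pick_m(\D)$ is
$\bigl(p\lambda,\;a(ma)^{p-1}\bigr)$-elusive.
\end{lemma}

\begin{proof}
Fix a collector and define $C$ and $M$ as in Lemma~\ref{lem:nest}. The index $I$
has no effect on the poset presented, so it is independent of $C$ and of the $m$
samples. As $C$ meets at most one spine, averaging over $I$ gives
\[
 \E\bigl[e^{p\lambda|C\cap Z_I|}-1\bigr]
 =\frac1m\,\E\bigl[e^{p\lambda M}-1\bigr].
\]
Let $u=e^{\lambda M}-1$. Since $u\ge0$ and $0<p\le1$, we have
$e^{p\lambda M}-1=(1+u)^p-1\le u^p$. By Jensen's inequality and
Lemma~\ref{lem:nest}, we have $\E[u^p]\le(\E[u])^p\le(ma)^p$. The expectation
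above is therefore at most $(ma)^p/m=a(ma)^{p-1}$.
\end{proof}

\section{The Recursive Construction}\label{sec:construction}

We define distributions $\D_k$ for $k\ge16$; starting at $16$ avoids special cases
in the estimates. Let $\D_{16}$ be concentrated on the poset with one element,
which forms its spine. For $k\ge16$, let
\[
  m_k=\bigl\lceil 2^k/k^2\bigr\rceil
  \qquad\text{and}\qquad
  \D_{k+1}=\Stack\bigl(\Pick_{m_k}(\D_k)\bigr).
\]
The number of decoys is chosen to be almost as large as it can be while the width
stays proportional to the size of the spine.

\begin{lemma}\label{lem:shape}
Every spined poset in the support of $\D_k$ is flat, has a spine of size
$2^{k-16}$, and has width less than $2^k$.
\end{lemma}

\begin{proof}
Flatness follows by induction from Lemma~\ref{lem:flat}, and the size of the spine
doubles at each step. Let $W_k$ be the largest width that occurs in the support of
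$\D_k$. By Lemma~\ref{lem:width},
\[
  W_{k+1}\le2(W_k+m_k-1)\le 2W_k+2^{k+1}/k^2 .
\]
Dividing by $2^{k+1}$ and summing, we obtain
$W_k/2^k\le2^{-16}+\sum_{j\ge16}j^{-2}\le2^{-16}+1/15<1$.
\end{proof}

Next we follow the parameter $\lambda$ through the recursion. Write $\lg$ for the
logarithm to base $2$.

\begin{lemma}\label{lem:elusive}
There is a constant $c_0>0$ such that, for each $k\ge16$, the distribution $\D_k$
is $(\lambda_k,1/k)$-elusive for some $\lambda_k\ge c_0/k$.
\end{lemma}

\begin{proof}
For $k\ge16$, let
\[
  p_k=1-\frac{\lg(2+3/k)}{k-3\lg k}.
\]
The numerator of the fraction lies strictly between $1$ and $2$, and the
denominator is at least $4$. Hence $1/2<p_k<1$. Let $\lambda_{16}=\ln(17/16)$ and
$\lambda_{k+1}=p_k\lambda_k$.

We show by induction that $\D_k$ is $(\lambda_k,1/k)$-elusive. This holds for
$k=16$, because the spine has one element and $e^{\lambda_{16}}=1+1/16$. Suppose
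that it holds for $k$. Since $m_k/k\ge2^{k-3\lg k}$ and $p_k-1<0$, we have
\[
  \frac1k\Bigl(\frac{m_k}{k}\Bigr)^{p_k-1}
  \le\frac1k\cdot2^{-\lg(2+3/k)}=\frac1{2k+3}.
\]
By Lemma~\ref{lem:pick}, the distribution $\Pick_{m_k}(\D_k)$ is
$(\lambda_{k+1},1/(2k+3))$-elusive. Furthermore,
\[
  \frac2{2k+3}+\frac1{(2k+3)^2}=\frac{4k+7}{(2k+3)^2}\le\frac1{k+1},
\]
because $(4k+7)(k+1)=4k^2+11k+7\le(2k+3)^2$. Lemma~\ref{lem:stack} now shows that
$\D_{k+1}$ is $(\lambda_{k+1},1/(k+1))$-elusive.

It remains to estimate $\lambda_k$. As $\lg(2+3/j)=1+O(1/j)$, we have
$1-p_j=1/j+O(j^{-2}\lg j)$. Using $\ln(1-u)\ge-u-u^2$ for $0\le u\le1/2$, we get
$\ln p_j\ge-1/j-O(j^{-2}\lg j)$. The series $\sum_j j^{-2}\lg j$ converges, and
so
\[
  \ln\lambda_k=\ln\lambda_{16}+\sum_{j=16}^{k-1}\ln p_j\ge-\ln k-O(1).
  \qedhere
\]
\end{proof}

One more nest produces the hard input. This time we do not discard any of the
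spines. Let $P_k$ be the nest of $2^k$ independent samples from $\D_k$, and let
$S_k$ be the union of their spines.

\begin{lemma}\label{lem:hard}
For $k\ge16$, the poset $P_k$ always has dimension at most $2$ and width less than
$2^{k+1}$, and $|S_k|=2^{2k-16}$. If $C$ is the final chain of any collector on
$P_k$, then $\E\,|C\cap S_k|\le k^2/c_0$.
\end{lemma}

\begin{proof}
The first sentence follows from Lemmas~\ref{lem:width}, \ref{lem:flat},
and~\ref{lem:shape}. Let $M=|C\cap S_k|$. By Jensen's inequality and
Lemmas~\ref{lem:nest} and~\ref{lem:elusive},
\[
  e^{\lambda_k\E[M]}\le\E\bigl[e^{\lambda_kM}\bigr]\le1+2^k/k\le e^k.
\]
Thus $\E[M]\le k/\lambda_k\le k^2/c_0$.
\end{proof}

The lower bound now follows by counting the elements of $S_k$. We state it for
randomized algorithms that are allowed to fail, where an algorithm \emph{fails} if
some element belongs to none of its chains at the end of the presentation.

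\begin{theorem}\label{thm:main}
There is a constant $c>0$ with the following property. Let $w\ge2$, and suppose
that a possibly randomized adaptive algorithm with $s$ chains fails with
probability at most $1/2$ on each presentation of a poset of width at most $w$ and
dimension at most $2$. Then $s\ge cw^2/\lg^2w$. In particular,
$\aval(w)=\Omega(w^2/\log^2w)$.
\end{theorem}

\begin{proof}
Since $s\ge1$, a small enough $c$ takes care of all $w<2^{17}$. Assume that
$w\ge2^{17}$ and let $k=\lfloor\lg w\rfloor-1$, so that $k\ge16$ and
$w/4<2^k\le w/2$. Run the algorithm on $P_k$, chosen independently of the
algorithm's random choices, and let $C_1,\dots,C_s$ be its final chains. By
Lemma~\ref{lem:hard}, the poset $P_k$ has width at most $w$ and dimension at most
$2$. So with probability at least $1/2$ the chains cover $S_k$, and hence
\[
  \sum_{i=1}^s\E\,|C_i\cap S_k|\ge\tfrac12|S_k|=2^{2k-17}.
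\]
Once the random choices of the algorithm are fixed, each $C_i$ is the final chain
of a collector. By Lemma~\ref{lem:hard}, each term of the sum is therefore at most
$k^2/c_0$. We conclude that
$s\ge c_0\,2^{2k-17}/k^2\ge 2^{-21}c_0\,w^2/\lg^2w$.
\end{proof}

\section{Concluding Remarks}

The proof bounds the contribution of each chain separately. It therefore shows as
well that an algorithm that must keep every element in at least $b$ chains needs
$\Omega(bw^2/\log^2w)$ chains, uniformly in $b$. The same lower bound thus holds
for the fractional version of the problem.

Two questions remain. First, is $\aval(w)=w^{2+o(1)}$? We know no upper bound on
$\aval(w)$ that is substantially better than those on $\val(w)$, and we do not know
whether the logarithmic factors in Theorem~\ref{thm:main} can be removed. Second,
do $o(w^2)$ chains suffice for an adaptive algorithm on up-growing posets? Our
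method does not address this, because a nest keeps its width small by presenting
new elements below old ones. In view of Theorem~\ref{thm:main}, an algorithm that
extends the $O(w\sqrt w)$ bound of Bosek and Micek to all up-growing posets would
have to use the up-growing restriction in an essential way.

\end{document}
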